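\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\dom}{\mathbb{D}}
\newcommand{\cst}{\mathbb{C}}
\newcommand{\glob}{\mathcal{G}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\MAX}{\mathbf{Max}}
\newcommand{\asrt}{\mathsf{assert}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\await}{\mathsf{await}}
\newcommand{\PSPACE}{\textsc{Pspace}}
\newcommand{\NEXP}{\textsc{Nexptime}}

\title{Short Proofs for Parameterized Reachability\\ in Register Machines with Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Parameterized Reachability}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Abdulla, Atig, Nair, Narayan Kumar and Saivasan recently classified parameterized reachability for concurrent register machines over an infinite domain. We give shorter proofs of their results. When nondeterministic assignments return fresh values, the problem is undecidable with two shared and two local registers, which we show with a token ring. It is \PSPACE-complete with one shared register, which we show with a saturation procedure that has three rules. It is decidable with one local register, and we determine its exact complexity.

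Without freshness, we prove \PSPACE-completeness for programs that never copy a still unwritten shared register into another shared register. The original statement has no such proviso. We show that the unrestricted problem is \NEXP-hard, so the proviso cannot be dropped unless \PSPACE\ equals \NEXP.
\end{abstract}

\section{Introduction}

\emph{Parameterized verification} asks whether a program is correct however many threads execute it. In the model studied here, threads have local registers and communicate through shared registers. They can copy and compare values from an infinite domain, and can pick a value nondeterministically. The question is whether some thread, in a system of some size, can reach a given label. It is called PFReach if every picked value must be fresh, and PReach otherwise.

Abdulla et al.~\cite{AANKS} state the following classification.
\begin{enumerate}
\item[(a)] PFReach is undecidable with two shared and two local registers.
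\item[(b)] PFReach with one shared register is \PSPACE-complete.
\item[(c)] PFReach with one local register is in $\mathbf F_{\omega\cdot2}$ and is $\mathbf F_\omega$-hard.
\item[(d)] PReach is \PSPACE-complete.
\end{enumerate}

The longest of their proofs is that of (b). It treats cyclic and acyclic witnesses separately, splices runs by several different decompositions, and then repeats the analysis to allow constants. We first view writes as broadcasts, after which independent runs can be interleaved freely. One saturation procedure, with one soundness lemma and one completeness lemma, then covers all cases.

For (a), the original proof maintains a linked list through insertion and deletion protocols. We need neither protocol. Each thread picks a successor once, and a token that returns to its origin must have travelled along a simple cycle. For (c), we keep the upper bound of~\cite{AANKS} and give a short reduction in the opposite direction, which closes the complexity gap left there. For (d), we keep polynomially many threads and replace the others by the writes they perform.

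We prove (a), (b) and (c) in full, but (d) only under a proviso. The proof in~\cite{AANKS} assumes that the initial value $0$ is never written, and treats this as no loss of generality. Our proof works under a weaker assumption. Some assumption is needed, however, because the syntax allows one shared register to be copied atomically into another, and with this instruction PReach is \NEXP-hard. Thus (d), read literally, would imply $\PSPACE=\NEXP$.

\smallskip\noindent
\textbf{Related Work:}
The model adds data to the asynchronous shared-memory systems of~\cite{Hague,EGM}. Section~\ref{sec:nofresh} uses two ideas from that line of work: threads can be duplicated, and only the first write of each kind matters (see also~\cite{Wald}). For finite-state processes, shared memory is equivalent to reconfigurable broadcast~\cite{BW}, where coverability is solved by saturation~\cite{DSTZ}.

Guillou, Mascle and Waldburger~\cite{GMW} analyse broadcast networks with registers by cutting a run into single-agent runs with ``boss'' and ``follower'' specifications. The thresholds $K$ and $J$ of Section~\ref{sec:shared} correspond to these specifications for a single message type. Both thresholds occur in~\cite{AANKS}, as do the symbolic search and the substitution behind our echoes. Our contribution in that section is the simpler argument that connects them.

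The leader election of Section~\ref{sec:undec}, also used in~\cite{AANKS}, is Lamport's splitter~\cite{Lamport,MA}. Undecidability for token rings goes back to Suzuki~\cite{Suzuki}. Agents that each store the identifier of one neighbour are used in~\cite{GMW} to simulate lossy channels.

\section{Notation and Model}

Let $\dom$ be an infinite set containing $0$. A \emph{program} has finite sets $\glob$ of shared registers, $\loc$ of local registers, $\Lambda$ of labels, and $\cst\subseteq\dom$ of constants, with $0\in\cst$. Each label carries one of the statements
\[
x:=y,\qquad z:=*,\qquad \mathtt{goto}\ \lambda,\qquad \mathtt{if}\ e\ \mathtt{then\ goto}\ \lambda .
\]
Here $x$ is a register, $y$ is a register or a constant, and $z$ is a local register. The condition $e$ is $x=y$, $x\neq y$, or the nondeterministic choice $\star$. The statement $z:=*$ stores an arbitrary value, called a \emph{nonce}. We replace every statement $x:=x$ by a jump.

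A \emph{run} starts with any finite number of threads at the initial label and all registers equal to $0$. It interleaves the statements of the threads, each statement being atomic. A run is \emph{fresh} if its nonces are pairwise distinct and lie outside $\cst$. Both problems take as input a program and a label $\ell$.

\smallskip\noindent
\textbf{PReach:} Does some thread visit $\ell$ in some run?

\noindent
\textbf{PFReach:} Does some thread visit $\ell$ in some fresh run?

\smallskip
In programs we use loops, finite choices, and finite variables kept in the label. The macro $\asrt(e)$ blocks the thread forever if $e$ is false. None of these needs an extra register. A \emph{renaming} is a permutation of $\dom$ that fixes every constant. Renamings preserve runs and freshness.

A single thread can simulate a linear bounded automaton, with one local register per bit of tape. Hence both problems are \PSPACE-hard, even without shared registers or nonces. For upper bounds we use nondeterministic polynomial space, which suffices by Savitch's theorem.

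\section{Undecidability of PFReach}\label{sec:undec}

A \emph{Wang tile} is a unit square with a colour on each edge. Given finitely many tiles and a colour $\Box$, it is undecidable whether some nonempty rectangle can be tiled so that adjacent edges match and the boundary has colour $\Box$~\cite[Section~3]{Yang}. (The bar-shaped tiles used there can be cut into squares by giving each cut its own colour.)

We reduce this problem to PFReach. The colours, $0$, $1$ and $\#$ are distinct constants. The shared registers are $r_1,r_2$. A thread keeps its identifier in the local register $x$ and that of its successor in the local register $y$. Write
\[
\pass(a)\ \text{ for }\ r_1:=a;\ r_2:=y,\qquad\qquad \await\ \text{ for }\ \asrt(r_2=x).
\]
Each thread executes $x:=*$ and then chooses one of two roles.

\smallskip\noindent
\textbf{Leader:}
\begin{enumerate}
\item $r_1:=x$; $\asrt(r_2=0)$; $r_2:=1$; $\asrt(r_1=x)$.
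\item $y:=r_1$; $\asrt(y\ne0)$; $\asrt(y\neq x)$.
\item One or more times: $\pass(\Box)$; $\await$; $\asrt(r_1=\Box)$.
\item $\pass(\#)$; $\await$; $\asrt(r_1=\#)$; go to $\ell$.
\end{enumerate}

\noindent
\textbf{Follower,} with a colour $c$ kept in its label, initially $\Box$:
\begin{enumerate}
\item $y:=r_1$; $\asrt(y\neq0)$; $r_1:=x$.
\item Repeatedly $\await$, and then do one of the following.
\begin{itemize}
\item Choose a tile $t$ with bottom colour $c$; $\asrt(r_1=\mathrm{left}(t))$; $c:=\mathrm{top}(t)$; $\pass(\mathrm{right}(t))$.
\item If $c=\Box$: $\asrt(r_1=\#)$; $\pass(\#)$.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{lem:elect}
In a fresh run, at most one thread completes line 1 of the leader.
\end{lemma}
\begin{proof}
Suppose that $p$ and $q$ both do, and that $p$ writes to $r_1$ first. The identifier of $p$ is written to $r_1$ only once, so the write of $q$ comes after the last test of $p$. By then $p$ has executed $r_2:=1$. No thread writes $0$ to $r_2$, so $q$ fails its test $r_2=0$.\qed
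\end{proof}

\begin{theorem}
PFReach is undecidable for programs with two shared and two local registers.
\end{theorem}
\begin{proof}
Suppose there is a tiling with $m$ columns. Let a leader execute line 1 alone, then let followers $m,m-1,\dots,1$ execute their line 1 in turn, and then let the leader execute line 2. The successor pointers now form a cycle through the leader and followers $1,\dots,m$. One round per row, followed by a round with $\#$, leads to $\ell$.

Conversely, consider a fresh run that reaches $\ell$. Call a thread \emph{active} from the moment it wins the election or gets through an $\await$, until it next completes a $\pass$. Count the active threads, and add one if $r_2$ holds the identifier of an inactive thread. This count is initially $0$, and only winning the election can increase it. By Lemma~\ref{lem:elect} it never exceeds $1$.

So threads are active one at a time, starting with the leader, and each is the successor of the previous one. Only active threads write colours or $\#$ to $r_1$. Therefore a successful test of $r_1$ after an $\await$ sees the argument of the preceding $\pass$.

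Control returns to the leader, and successors never change. Before the first return, control passes through followers $f_1,\dots,f_m$, with $m\geq1$ since the leader has $y\ne x$. They are distinct, because a repetition would trap control in a cycle that avoids the leader. Every round follows this same cycle. In each round of line 3, the followers choose a row of tiles that match horizontally and have $\Box$ at both ends. Their colours $c$ ensure that consecutive rows match and that the bottom boundary is $\Box$. The round of line 4 checks the top boundary.\qed
\end{proof}

\section{PFReach with Single Shared Register}\label{sec:shared}

Fix a program with one shared register $r$ and a label $\ell$.

\smallskip\noindent
\textbf{Proof strategy:}
We examine one thread at a time and describe the others by three parameters: the constants they can write, how often they can write one of their nonces, and how often they must see a value before they can write it back. A thread that relies only on the current parameters may show that better ones are available. We improve the parameters until they are stable.

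\begin{theorem}\label{thm:shared}
PFReach with one shared register is \PSPACE-complete.
\end{theorem}

\subsection{Viewing writes as broadcasts}

Give every thread a private copy of $r$. A \emph{local state} is a label together with a valuation of $\loc\cup\{r\}$. In one step, a thread either executes its next statement on its local state, or \emph{receives} a value, which overwrites its copy of $r$. A statement $r:=y$ \emph{sends} the value it stores. Steps that neither send nor receive are \emph{silent}.

A \emph{trace} is a finite sequence of steps from the initial local state in which each nonce is a non-constant that has not occurred earlier. A non-constant value in a trace is \emph{own} if the trace generates it, and \emph{foreign} otherwise.

A \emph{network} is a finite family of traces with disjoint sets of own values, together with a schedule of their steps. Each event of the schedule is either a silent step, or a send of some $d$ by one trace together with receptions of $d$ by any number of other traces, possibly none.

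\begin{lemma}\label{lem:net}
Some fresh run visits $\ell$ if and only if some network does.
\end{lemma}
\begin{proof}
A fresh run is a network in which every send is received by all other threads. Conversely, take a network. Move each silent step up to the preceding send or reception of its trace, or to the start of the schedule if there is none, keeping the order within each trace. Now a thread takes silent steps only when its copy of $r$ equals the last value sent by anyone, or $0$ if nothing has been sent. Sends do not read $r$. Erasing the receptions therefore gives a fresh run.\qed
\end{proof}

\subsection{Saturating the supply}

A \emph{supply} is a triple $\sigma=(A,K,J)$ with $A\subseteq\cst$ and $K,J\in\mathbb N\cup\{\infty\}$. A reception of $d$ in a trace is \emph{$\sigma$-legal} if
\begin{enumerate}
\item[(L1)] $d\in A$, or
\item[(L2)] $d$ is foreign and the trace has received it fewer than $K$ times before, or
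\item[(L3)] $d$ is own and the trace has sent it at least $J$ times before.
\end{enumerate}
A trace is $\sigma$-legal if all its receptions are. A trace \emph{relays with demand $j$} if it sends a foreign value that it has so far received exactly $j$ times.

\smallskip\noindent
\textbf{Algorithm:}
Let $m=|\loc|+1$ and $\MAX=|\Lambda|\,(|\cst|+2m)^m$. Start from $\sigma=(\emptyset,0,\infty)$ and apply the following rules until none of them changes $\sigma$.
\begin{enumerate}
\item[(R1)] If a $\sigma$-legal trace sends a constant $c$, add $c$ to $A$.
\item[(R2)] If a $\sigma$-legal trace sends an own value $k\le\MAX$ times, set $K:=\max(K,k)$.
\item[(R3)] If a $\sigma$-legal trace relays with demand $j\le\MAX$, set $J:=\min(J,j)$ and $K:=\infty$.
\end{enumerate}
Accept if a trace that is legal for the final supply visits $\ell$. At every stage,
\begin{equation}\label{eq:inv}
\text{either}\quad K\le\MAX\ \text{ and }\ J=\infty,\qquad\text{or}\quad K=\infty\ \text{ and }\ J\le\MAX .
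\end{equation}

\begin{lemma}[Soundness]\label{lem:sound}
At every stage, each $\sigma$-legal trace belongs to a network.
\end{lemma}
\begin{proof}
We maintain the following invariant, which holds initially.
\begin{enumerate}
\item[(S1)] Each $c\in A$ is sent in some network.
\item[(S2)] For each finite $k$ with $1\le k\le K$, some network sends a non-constant value at least $k$ times.
\item[(S3)] If $J<\infty$, a trace of some network relays with demand at most $J$.
\end{enumerate}

Suppose a trace $\tau$ of a network relays $e$ with demand at most $J$, and let $d$ be any non-constant. Stop the network at the first send of $e$ by $\tau$, and drop the receivers of that send. Rename so that $d$ does not occur, and then replace $e$ by $d$ in $\tau$ alone. This is still a trace, since $e$ is foreign to $\tau$. The other traces are unaffected, since $\tau$ sent $e$ only in its last step. We call the result an \emph{echo for $d$}. It is a network except for at most $J$ unmatched receptions of $d$, and its last step sends $d$.

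Assume the invariant and let $\rho$ be $\sigma$-legal. We match the receptions of $\rho$ by adding groups of traces.
\begin{itemize}
\item For each reception of a constant, add a network that sends it, by (S1).
\item For each foreign $d$, received $k\le K$ times, add a network that sends $d$ at least $k$ times, by (S2) and renaming. Match its first $k$ sends of $d$ with these receptions.
\item For each reception of an own value $d$, add an echo for $d$, by (S3). Match its unmatched receptions with the first sends of $d$ in $\rho$. Match its last step with the reception in question, which comes later by (L3).
\end{itemize}
Rename the groups so that their nonces are all new, apart from $d$ in the second item. Each group interacts only with $\rho$, and does so in the order of $\rho$. So we can follow $\rho$, and before each of its steps advance the groups involved in that step up to it. This gives a network containing $\rho$.

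It follows that (R1) and (R2) preserve the invariant, and that (R3) preserves (S3). Moreover, a network that relays $e$ with demand $j$ sends $e$ at least $j$ times. Attaching $k$ echoes for $e$ to these sends yields $k$ more sends of $e$, for any $k$. Hence (S2) holds with $K=\infty$.\qed
\end{proof}

\subsection{Searching for legal traces}

\begin{lemma}\label{lem:search}
\begin{enumerate}
\item[(i)] Let $\sigma$ satisfy \eqref{eq:inv}. In polynomial space one can decide whether a $\sigma$-legal trace visits $\ell$, and find a rule application that changes $\sigma$ if there is one.
\item[(ii)] If an $(A,\infty,\infty)$-legal trace visits $\ell$, sends a constant $c$, or relays, then so does an $(A,\MAX,\infty)$-legal trace with at most $\MAX$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a legal trace receives a non-constant $d$ that occurred earlier but is now in none of its registers. Replace $d$, from this reception on, by a new foreign value. The trace stays legal: if $d$ was foreign, reception counts only drop, and if $d$ was own, then $J<\infty$ and so $K=\infty$. It visits the same labels and sends the same constants. A relay remains a relay, of no larger demand. Own values are untouched when $J=\infty$, which is the only case in which (R2) can change $\sigma$. Working from left to right, we may thus assume that there are no such receptions.

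It then suffices to keep a \emph{summary} of the trace so far. This is the local state up to renaming, with a flag and a counter for each non-constant value in a register. The flag says whether the value is own or foreign. The counter records its sends if it is own and its receptions if it is foreign, and is truncated at $\MAX+1$. A summary determines the legal steps, the summaries they lead to, and the rules they trigger. Since $\dom$ is infinite, every path through summaries comes from a legal trace. Summaries have polynomial size, which proves (i).

For the supply $(A,\infty,\infty)$ the counters are irrelevant. Without them there are at most $\MAX$ summaries, since each register holds a constant, one of $m$ own values, or one of $m$ foreign values. Take a shortest path to a summary that is at $\ell$, is about to send $c$, or is about to send a foreign value. It has fewer than $\MAX$ steps, so a trace that follows it is $(A,\MAX,\infty)$-legal. This proves (ii).\qed
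\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If some network visits $\ell$, the algorithm accepts.
\end{lemma}
\begin{proof}
Let $\sigma=(A,K,J)$ be the final supply. Put $K'=\infty$ if $K=\MAX$, and $K'=K$ otherwise, and let $\sigma'=(A,K',J)$. We claim that every $\sigma'$-legal trace
\begin{enumerate}
\item[(a)] sends no constant outside $A$,
\item[(b)] sends each own value at most $K'$ times, and
\item[(c)] relays only with demand at least $J$.
\end{enumerate}
If $K=\MAX$, then (b) is trivial. By Lemma~\ref{lem:search}(ii), a violation of (a) or (c) would let (R1) or (R3) change $\sigma$. If $K\ne\MAX$, then $\sigma'=\sigma$, and the first violation of (a), (b) or (c) would let the corresponding rule change $\sigma$. Indeed, the number involved is at most $K+1\le\MAX$ if $K$ is finite, and less than $J\le\MAX$ otherwise.

Next, every trace of every network is $\sigma'$-legal. If not, take the first event with an illegal reception, say of $d$ by the trace $\tau$. Statements (a)--(c) apply to all sends up to and including this event.
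\begin{itemize}
\item If $d$ is a constant, then $d\in A$ by (a).
\item If $d$ is own for $\tau$, consider the first send of $d$ by another trace. It is a relay, and all the earlier receptions of $d$ by that trace came from $\tau$. By (c), $\tau$ has sent $d$ at least $J$ times.
\item If $d$ is foreign for $\tau$, we may assume $K'<\infty$, and so $J=\infty$. By (c), only the owner of $d$ has sent it. By (b), it has done so at most $K'$ times, including now. So $\tau$ has received $d$ fewer than $K'$ times before.
\end{itemize}
In each case the reception is legal, a contradiction.

Thus a $\sigma'$-legal trace visits $\ell$. Either $\sigma'=\sigma$, or Lemma~\ref{lem:search}(ii) gives a $\sigma$-legal trace that visits $\ell$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:shared}]
The algorithm terminates, since $A$ and $K$ only grow and $J$ only decreases, within finite ranges. A supply written in binary has polynomial size, so by Lemma~\ref{lem:search}(i) the algorithm runs in polynomial space. It is correct by Lemmas~\ref{lem:net}, \ref{lem:sound} and~\ref{lem:complete}.\qed
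\end{proof}

\section{Single Local Register}

A marking of a \emph{$\nu$-net} is a finite multiset of tokens $(p,d)$, where $p$ is a place and $d$ is a name. A transition has input and output multisets of pairs $(p,v)$, where $v$ is a variable. It fires by giving distinct names to distinct variables, removing the inputs and adding the outputs. Variables that occur only in outputs get names absent from the marking. By renaming, we may assume that these names have never been used.

Deciding whether a given place can be marked from a given initial marking is complete for $\mathbf F_{\omega\cdot2}$, that is, for double-Ackermann time~\cite{LS}. (Covering a marking reduces to this by adding a transition that consumes it.)

\smallskip\noindent
\textbf{Decidability:}
This is the reduction of~\cite{AANKS}. A thread at label $\lambda$ with local value $d$ is a token $(\lambda,d)$. Each shared register and each constant is a place with exactly one token, which carries its value. One transition reads the token of the constant $0$ and creates a thread with this value at the initial label. A statement involves the token of the thread and at most two others. It becomes one transition for each pattern of equalities among their names and each possible branch. For $x:=*$ we use an output-only variable. Thread creations can be moved to the front, so firing sequences correspond to fresh runs.

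\smallskip\noindent
\textbf{Hardness:}
We simulate a given $\nu$-net, representing its places by nonzero constants. A leader is elected as in Lemma~\ref{lem:elect}, on two shared registers used for nothing else. It keeps its working variables in further shared registers. Each token is held by a helper thread, which runs the following code once:
\[
\begin{array}{l}
x:=*;\ \ \mathit{req}:=x;\ \ \asrt(\mathit{grant}=x);\ \ x:=\mathit{data};\\
\text{choose a place }p;\ \ \asrt(\mathit{place}=p);\ \ \mathit{place}:=0;\ \ \mathit{out}_p:=x.
\end{array}
\]
The leader has two macros:
\[
\begin{array}{ll}
\mathsf{put}(p,v): & \mathit{data}:=v;\ \ \mathit{place}:=p;\ \ \mathit{grant}:=\mathit{req};\ \ \asrt(\mathit{place}=0),\\
\mathsf{get}(p,v): & \mathit{out}_p:=0;\ \ v:=\mathit{out}_p;\ \ \asrt(v\ne0).
\end{array}
\]
To fire a transition, the leader gets the inputs and checks that two names are equal exactly when their variables are. It then draws nonces for the output-only variables and puts the outputs. It builds the initial marking from nonces in the same way, and may go to $\ell$ after a $\mathsf{get}$ from the target place. With one helper per $\mathsf{put}$, every firing sequence can be simulated.

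For the converse, we maintain that at the start of each $\mathsf{put}$, the register $\mathit{grant}$ holds $0$ or the identifier of a helper that has executed $\mathit{place}:=0$, and that every helper past its test of $\mathit{grant}$ has executed that statement. The assignment to $\mathit{grant}$ admits at most one new helper. The $\mathsf{put}$ completes only once this helper has stored the token and executed $\mathit{place}:=0$, which restores the invariant. So each completed $\mathsf{put}$ creates exactly one holder of its token.

A completed $\mathsf{get}$ reads a write to $\mathit{out}_p$ made during that $\mathsf{get}$, and each holder writes only once. Hence distinct $\mathsf{get}$s return the tokens of distinct earlier $\mathsf{put}$s, and the leader follows a firing sequence.

\begin{theorem}
PFReach with one local register is $\mathbf F_{\omega\cdot2}$-complete. In particular, it is decidable and $\mathbf F_\omega$-hard.
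\end{theorem}

\section{The PReach Problem}\label{sec:nofresh}

Call a run \emph{clean} if it never executes $g:=g'$, with $g$ and $g'$ both shared, before $g'$ has been written. All runs are clean if the program has no copies between shared registers, or if it never writes $0$ to a shared register.

\begin{theorem}\label{thm:clean}
PReach is \PSPACE-complete for programs whose runs are all clean.
\end{theorem}

An \emph{operation} is an assignment $g:=d$ or $g:=g'$, with $g,g'\in\glob$ and $d\in\dom$. The \emph{state} of a thread is its label and the values of its local registers. When a thread writes to a shared register, its state alone determines the operation and the next state.

Two operations have the same \emph{type} if a renaming maps one to the other. There are at most $N=|\glob|(|\cst|+1+|\glob|)$ types. A \emph{ghost run} is a run of $N+1$ threads with one extra kind of step: any operation may be applied once a thread has performed an operation of the same type.

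\begin{lemma}\label{lem:ghost}
If a clean run visits $\ell$, so does a clean ghost run. If a clean ghost run visits $\ell$, so does a run.
\end{lemma}
\begin{proof}
For the first part, keep a thread that visits $\ell$ and, for each type, the first thread to perform it. The writes of all other threads become ghost steps.

For the second part, let $\alpha$ be a clean ghost run, and let $S(\alpha)$ consist of all renamings of the states visited in $\alpha$. We show by induction on $\alpha$ that, for every finite multiset $X$ over $S(\alpha)$, some run ends with distinct threads in the states of $X$ and writes only to shared registers written in $\alpha$. This is clear for empty $\alpha$, and a ghost step adds no state.

Let a thread extend $\alpha$ by a step from $s$ to $s'$. Write $X$ as a multiset $X_0$ over $S(\alpha)$ plus states $\gamma_1s',\dots,\gamma_ks'$, where the $\gamma_i$ are renamings. If the step writes to a shared register, obtain $X_0$ and the states $\gamma_is$ by induction, and let these $k$ threads write.

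Otherwise, let $o_1,\dots,o_h$ be the sequence of operations in $\alpha$. Each $\gamma_io_j$ is the operation of a state in $S(\alpha)$. By induction, obtain $X_0$, the states $\gamma_is$, and one thread about to perform each $\gamma_io_j$. For each $i$ in turn, execute $\gamma_io_1,\dots,\gamma_io_h$. Since $\alpha$ is clean, this sequence copies only from registers that it has already written. Registers that it does not write still hold $0$. So it produces the image under $\gamma_i$ of the shared memory at the end of $\alpha$, and the thread in $\gamma_is$ can move to $\gamma_is'$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:clean}]
Guess a clean ghost run step by step. It suffices to store the $N+1$ states and the shared memory, jointly up to renaming, and the set of types performed so far. This takes polynomial space, and Lemma~\ref{lem:ghost} gives correctness.\qed
\end{proof}

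The next theorem, proved in Appendix~\ref{app:nexp}, shows that the hypothesis is needed unless $\PSPACE=\NEXP$.

\begin{theorem}\label{thm:nexp}
PReach for arbitrary programs is \NEXP-hard.
\end{theorem}

\appendix
\section{Hardness of PReach for Arbitrary Programs}\label{app:nexp}

We use atomic copies to build an array of exponential length on whose contents all threads agree. No earlier proof depends on this appendix.

\smallskip\noindent
\textbf{The array:}
Take a chain of shared registers $U_0,V_0,\dots,U_n,V_n,H$ and distinct nonzero constants $u_0,v_0,\dots,u_n,v_n$. Put $v_{-1}=0$. A \emph{datum} is a value other than these constants and $0$. Only \emph{driver} threads write to the chain. A driver repeatedly does one of the following:
\begin{itemize}
\item it executes $U_k:=u_k$ or $V_k:=v_k$ for some $k$;
\item it copies a register of the chain into its right neighbour;
\item it picks a datum and writes it to $V_n$.
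\end{itemize}
An \emph{address} is a word $w=w_0\cdots w_n$ over $\{0,1\}$ with $w_0=1$. Its \emph{pattern} is
\[
(U_k,V_k)=\begin{cases}(v_{k-1},u_k)&\text{if }w_k=0,\\ (u_k,v_{k-1})&\text{if }w_k=1.\end{cases}
\]
The macro $\mathsf{read}(w)$ asserts the pattern values of $U_0,\dots,U_n$, in this order. It then loads $H$ and asserts that the result is a datum. Finally it asserts the pattern values of $V_n,U_n,\dots,V_0,U_0$, in this order, and returns the datum.

\begin{lemma}\label{lem:array}
\begin{enumerate}
\item[(i)] In any run, all completed calls of $\mathsf{read}(w)$ return the same datum.
\item[(ii)] Given data $d_w$, a driver can go through all addresses $w$ in increasing order, producing for each the pattern of $w$ with $H=d_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If no write puts $c$ into a register during a time interval, then the times in that interval at which the register holds $c$ form an initial segment. We use this fact repeatedly.

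Let $T_{-1}$ be the start of the run. Put $T_k=T_{k-1}$ if $w_k=0$. Otherwise let $T_k$ be the first time from $T_{k-1}$ on at which $U_k\neq v_{k-1}$. These times depend only on the run and on $w$. Fix a completed call. Let $s_k$ and $s'_k$ be the times of its two tests of $U_k$, and $t_k$ that of its test of $V_k$. We show by induction that $T_k$ exists, that $T_k\le s_k$, and that $V_k$ holds its pattern value throughout $[T_k,t_k]$.

No write puts $v_{k-1}$ into $U_k$ during $I=[T_{k-1},s'_k]$. For $k=0$ there is no such write at all. For $k>0$ it would have to copy $V_{k-1}$, which holds its pattern value throughout $I$, and this value is not $v_{k-1}$.
\begin{itemize}
\item If $w_k=0$, then $T_k=T_{k-1}\le s_k$. The register $U_k$ holds $v_{k-1}$ at $s'_k$, and hence throughout $I$.
\item If $w_k=1$, then $U_k$ holds $u_k$ at $s_k\in I$. So $T_k\le s_k$, and $U_k\ne v_{k-1}$ throughout $[T_k,s'_k]$.
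\end{itemize}
In both cases $U_k$ never holds the pattern value of $V_k$ during $[T_k,t_k]$. That value can enter $V_k$ only from $U_k$, and $V_k$ holds it at $t_k$. So $V_k$ holds it throughout, which completes the induction.

Consequently no datum is written to $H$ during $[T_n,t_n]$. The call loads $H$ in this interval, so it returns the content of $H$ at time $T_n$.

(ii) Let $k$ be the position of the last $1$ in $w$. Before the driver treats $w$, we have $U_k=v_{k-1}$, and the pairs of index below $k$ already agree with the pattern of $w$. This holds initially, with $k=0$, and after the preceding address. The driver writes $d_w$ to $V_n$ and copies it to $H$. For $i=n,\dots,k+1$ it executes
\[
U_i:=u_i;\quad V_i:=U_i;\quad V_{i-1}:=v_{i-1};\quad U_i:=V_{i-1}.
\]
It ends with $V_k:=U_k$ and $U_k:=u_k$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nexp}]
We reduce from succinct 3SAT, which is \NEXP-complete \cite{PY,JMV}. The input is a circuit that maps each $i<M=2^p$, written in binary, to the $i$-th clause of a 3-CNF formula with $M$ clauses and $M$ variables. The question is whether the formula is satisfiable. A thread can evaluate the circuit and count in binary using polynomially many local registers.

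Take $n=p+1$, so that there are $2M$ addresses. The first $M$ entries of the array are \emph{tags} $e_0,\dots,e_{M-1}$. The others define an assignment, in which a variable is true if its entry equals a fixed constant datum. Let $F$ be one more shared register. Each thread is either a driver or a \emph{checker}, which does the following.
\begin{enumerate}
\item It chooses $i<M$ and executes $x:=*$.
\item It reads all addresses in increasing order. While doing so, it verifies that $e_j=x$ exactly for $j=i$, and that the assignment satisfies clause $i$. If $i>0$, it saves $e_{i-1}$.
\item If $i>0$, it asserts $F=e_{i-1}$. It then executes $F:=x$, and goes to $\ell$ if $i=M-1$.
\end{enumerate}

Suppose the formula is satisfiable. By Lemma~\ref{lem:array}(ii), a driver can display distinct tags and a satisfying assignment. One checker for each $i$ guesses $x=e_i$ and reads each entry while it is displayed. The checkers then finish in the order $0,\dots,M-1$, reaching $\ell$.

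Conversely, suppose $\ell$ is reached. By Lemma~\ref{lem:array}(i), all checkers that complete step 2 see the same tags and the same assignment. If a checker $i>0$ passes its test in step 3, then $e_{i-1}\ne0$ was written to $F$ by a checker $i'$ with $e_{i'}=e_{i-1}$. That checker verified that its tag occurs only once, so $i'=i-1$. Descending from $i=M-1$, we find that every clause has been verified.\qed
\end{proof}

\end{document}
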